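\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Def}{\mathsf{Def}}
\newcommand{\Conf}{\mathsf{Conf}}
\newcommand{\Inj}{\mathsf{Inj}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\bj}{\mathbf j}
\newcommand{\bk}{\mathbf k}

\begin{document}

\title[Grothendieck rings of structures and of pretoposes]{The Grothendieck rings of first-order structures and of pretoposes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every commutative ring is the Grothendieck ring of a first-order structure. We also determine the Grothendieck rings of pretoposes: they are exactly the rings on which Joyal's finite analytic functors act. Both results come from a construction, reminiscent of the stable category of Borceux, Campanini and Gran, that adjoins partial maps with complemented domains so as to send prescribed objects to zero, universally.
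\end{abstract}

\maketitle

\section*{Introduction}

This article solves the realisation problem for Grothendieck rings in two settings: first-order structures and pretoposes. We begin by recalling the problem.

The isomorphism classes of objects of an extensive category $\mathbb C$ with finite products form a semiring, the \emph{Burnside rig}, whose ring completion is the \emph{Grothendieck ring} $K_0(\mathbb C)$. Schanuel \cite{Sch} found several restrictions on Burnside rigs and left their characterisation open. When $\mathbb C$ is the category of definable sets of a structure $M$, one obtains the ring $K_0(M)$ of Kraj\'\i\v cek and Scanlon \cite{KS} and of Denef and Loeser \cite{DL}, which receives the universal Euler characteristic of $M$. The problem is to decide which rings occur.

The earlier results known to us concern particular families. On the categorical side, Schanuel \cite{Sch}, Blass \cite{Bl} and Gates \cite{Ga} studied objects with an isomorphism $X\cong p(X)$, which lead to rings $\mathbb Z[x]/(x-p(x))$. In model theory, Kuber \cite{Ku} described the Grothendieck rings of modules as quotients of monoid rings. The closest work is that of Elbaz, who obtained $\mathbb Z[x]/(x-x^2)$ from a pairing function without cycles \cite{El1} and constructed structures whose Grothendieck rings have positive characteristic \cite{El2}.

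Every ring is a quotient of a polynomial ring, and polynomial rings are easy to realise. What is missing is a way of sending chosen objects to zero without any further collapse. Borceux, Campanini and Gran \cite{BCG1,BCG2,BCG3}, following Facchini and Finocchiaro \cite{FF}, solved a problem of this shape for the trivial objects of a pretorsion theory. Their \emph{stable category} is built from partial maps with complemented domains. A suitable functor that annihilates the trivial objects extends to it by keeping its value on a complemented subobject and taking the value zero on the complement \cite[Theorem 2.3]{BCG2}.

We take over the aim of annihilating chosen objects, and our construction resembles theirs. The stable category itself cannot be used, since it is pointed, and since we must annihilate a set without annihilating its points. Given a structure $\M$ and a family $\Z$ of definable sets, we put partial maps on a new sort, made of infinitely many copies of each member of $\Z$. This is an Eilenberg swindle, similar to the cone of a ring in $K$-theory \cite{KV}. An Euler characteristic that vanishes on $\Z$ then extends uniquely to the new structure $\M_\Z$, by keeping its value on finitely many copies and taking the value zero on the complement (Theorem \ref{universal}). This gives our first result.\\

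\textbf{Theorem~\ref{all-rings}:} Every commutative ring is the Grothendieck ring of a one-sorted first-order structure.\\

In a pretopos the answer is different, because the quotients $X^k/H$ by permutation groups induce operations on $K_0$. We call a ring with such operations, in several variables, a \emph{species ring} (Definition \ref{species}). They turn out to be the only obstruction.\\

\textbf{Theorem~\ref{pretopos}:} A commutative ring is the Grothendieck ring of a pretopos if and only if it admits a structure of species ring. The pretopos can then be taken to be the category of definable sets of a many-sorted structure that eliminates imaginaries.\\

For instance, every special $\lambda$-ring occurs, whereas no non-zero ring of positive characteristic does (Corollary \ref{examples}). These theorems answer Schanuel's question after ring completion. We do not characterise the Burnside rigs themselves.

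\section{Preliminaries}

All rings are commutative and unital, and all categories whose Grothendieck ring is considered are small.

\subsection*{Grothendieck rings}
Let $\mathbb C$ be an extensive category \cite{CLW} with finite products, for example a \emph{pretopos}, that is, an exact and extensive category. The group $K_0(\mathbb C)$ is generated by the isomorphism classes $[X]$, subject to $[X+X']=[X]+[X']$. It is a ring for the product $[X][X']=[X\times X']$. An \emph{Euler characteristic} with values in $R$ is a ring homomorphism $\chi\colon K_0(\mathbb C)\to R$, and we write $\chi(X)$ for $\chi([X])$.

\subsection*{Definable sets}
A \emph{structure} $\M$ is many-sorted, with non-empty sorts, at least one of which is infinite. ``Definable'' always means definable with parameters. The definable subsets of finite products of sorts and the definable maps form a category $\Def(\M)$, in which sums are built by using parameters as tags and as padding. This category is extensive, and all its subobjects are complemented. We put $K_0(\M)=K_0(\Def(\M))$. For a one-sorted structure this is the ring of \cite{KS}.

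We say that $\M$ \emph{eliminates imaginaries} if every definable equivalence relation is the kernel of a definable map. In that case $\Def(\M)$ is a pretopos. The structure $\M^\eq$ is obtained by adding a sort $X/E$, with its projection, for each definable equivalence relation $E$ on a non-empty definable set $X$. It eliminates imaginaries, and each of its definable sets is isomorphic to some $X/E$ with $X$ and $E$ definable in $\M$ (see \cite{Ha}).

We write $\Conf_m(Z)$ for the set of $m$-tuples of distinct elements of $Z$. For a partition $p$ of a finite set $C$, we write $\Conf_p(Z)\subseteq Z^C$ for the set of tuples whose pattern of equalities is $p$. It is isomorphic to $\Conf_m(Z)$, where $m$ is the number of blocks. From $\Conf_m(Z)\times Z\cong\Conf_{m+1}(Z)+m\cdot\Conf_m(Z)$ we get
\begin{equation}\label{falling}
[\Conf_m(Z)]=[Z]([Z]-1)\cdots([Z]-m+1).
\end{equation}

\begin{lemma}\label{kernel}
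Let $\chi$ be an Euler characteristic on $\M$ such that $\chi(V)=-1$ for some infinite definable set $V$. Then the ideal $\ker\chi$ is generated by the classes of the infinite definable sets $Z$ with $\chi(Z)=0$.
\end{lemma}
\begin{proof}
Let $[A]-[B]\in\ker\chi$. The sets $N=V+1$ and $Z=A+V\times B+N$ are infinite, $\chi(N)=\chi(Z)=0$, and $[A]-[B]=[Z]-[N]([B]+1)$.
\end{proof}

\subsection*{Pure sets}
For a ring $R$, let $\mathcal S_R$ be the structure with one countably infinite sort $S_r$ for each $r\in R$, and with no relation other than equality.

\begin{lemma}\label{pure}
There is an Euler characteristic $\chi\colon K_0(\mathcal S_R)\to R$ with $\chi(S_r)=r$ for all $r\in R$.
\end{lemma}
\begin{proof}
Let $X$ be defined using the sorts $S_{r_1},\dots,S_{r_n}$ and parameters from finite sets $P_i\subseteq S_{r_i}$. Then $X$ is a union of patterns of equalities between coordinates and parameters. Hence, for finite sets $P_i\subseteq F_i\subseteq S_{r_i}$, the number of points of $X$ with coordinates in the $F_i$ is an integer polynomial $p_X$ in the $|F_i|$. This polynomial does not depend on the $P_i$, and it is additive and multiplicative in $X$.

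A map definable over the $P_i$ sends a point $x$ to a point fixed by all permutations that fix $x$ and the $P_i$. So it preserves the property of having coordinates in the $F_i$, and $p_X$ is invariant under definable bijections. Put $\chi(X)=p_X(r_1,\dots,r_n)$.
\end{proof}

\subsection*{Polynomial maps}
A map $f$ from a commutative monoid to an abelian group is \emph{polynomial} if, for some $d$, all iterated differences $\Delta_{a_0}\cdots\Delta_{a_d}f$ vanish, where $\Delta_af(x)=f(x+a)-f(x)$. We use two classical facts (see \cite[Section 2]{BGMN}). A polynomial map extends uniquely to a polynomial map on the group completion of its domain. A composite of polynomial maps between abelian groups is polynomial.

\section{The universal property of $\M_\Z$}

Fix a structure $\M$ and a non-empty set $\Z$ of infinite definable sets. They play the role of the trivial objects.

\begin{definition}
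Put $J=\Z\times\mathbb N$, write $Z_j=Z$ when $j=(Z,n)$, and let
$$Y=\{(j,z)\mid j\in J,\ z\in Z_j\}.$$
We call $j$ the \emph{index} of $(j,z)$. For $L\subseteq J$, let $Y_L$ be the set of elements with index in $L$.

A \emph{shift} is an injective partial map $g$ from $J$ to $J$ such that $Z_{g(j)}=Z_j$ whenever $g(j)$ is defined. It induces a partial map $g(j,z)=(g(j),z)$ on $Y$.

The structure $\M_\Z$ is obtained from $\M$ by adding the sort $Y$, the graphs of all shifts, and the graphs of the maps $\iota_j\colon Z_j\to Y$, $z\mapsto(j,z)$.
\end{definition}

Shifts are closed under composition and inverse. Each $Y_L$ is definable, being the domain of a shift. Up to the order of the coordinates, a definable set of $\M_\Z$ is a subset of some $D\times Y^k$, with $D$ definable in $\M$. The following conditions on a point $(d,y_1,\dots,y_k)$ will be called \emph{basic}.
\begin{itemize}
\item[(A)] $y_a=g(y_b)$, for a shift $g$. We allow $a=b$, and we say that the condition \emph{links} $y_a$ and $y_b$ when $a\ne b$.
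\item[(B)] $y_a=(j_a,z_a)$ for all $a\in I$, and $(d,(z_a)_{a\in I})\in B$. Here the subset $I\subseteq\{1,\dots,k\}$, the indices $j_a$, and the set $B$, definable in $\M$, are given.
\end{itemize}
Taking $I=\emptyset$ gives all conditions on $d$ definable in $\M$, including ``true'' and ``false''.

Two substitutions turn basic conditions into basic conditions.
\begin{itemize}
\item[(S1)] Replace $y_a$ by $\iota_j(z)$, where $z$ is a new variable ranging over $Z_j$. For example, $y_b=g(\iota_j(z))$ says that $y_b=(g(j),z)$, and it is false if $g(j)$ is undefined.
\item[(S2)] Replace $y_a$ by $g(y_b)$, where $b\neq a$, and add the basic condition $y_b=g^{-1}g(y_b)$. Here one composes shifts, and uses that $g(y_b)=(j,z)$ means $y_b=(g^{-1}(j),z)$.
\end{itemize}

\begin{lemma}\label{QE}
Every definable set of $\M_\Z$ is a Boolean combination of basic conditions. In particular, the definable sets with $k=0$ are those of $\M$.
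\end{lemma}
\begin{proof}
The atomic formulas, with parameters, are equivalent to basic conditions. So it suffices to eliminate an existential quantifier in front of a conjunction of basic conditions and their negations. Let $K$ be the finite set of indices occurring in its conditions of type (B).

Suppose that the quantified variable belongs to a sort of $\M$. Split into cases according to which $y_a$ have their index in $K$, and what these indices are. The conditions of type (A) do not involve the variable. In each case the remaining conditions combine into a single one of type (B), and the quantifier is absorbed in the set $B$.

Suppose now that the variable is $y\in Y$. The case where $y$ has a given index in $K$ reduces, by (S1), to the previous paragraph. So assume that $y\notin Y_K$, which makes all conditions of type (B) involving $y$ false. If an unnegated condition links $y$ with another variable, we eliminate $y$ by (S2). Otherwise, the requirements on $y$ are that it belongs to a certain $Y_L$, and that it avoids finitely many elements $g(y_b)$. As every $Z_j$ is infinite, they can be met exactly when $L\ne\emptyset$.
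\end{proof}

Let $X\subseteq D\times Y^k$ be definable. For $\bj=(j_1,\dots,j_k)\in J^k$, the \emph{fibre}
$$X_\bj=\{(d,z_1,\dots,z_k)\mid (d,(j_1,z_1),\dots,(j_k,z_k))\in X\}$$
is definable in $\M$, by Lemma \ref{QE}.

A \emph{frame} for $X$ is a pair $(G,K)$, where $G$ is a finite set of shifts that contains the identity and is closed under inverse, $K\subseteq J$ is finite, and $X$ is a Boolean combination of basic conditions with shifts in $G$ and indices in $K$. Given a frame and $\bj\in J^k$, form the graph on $\{1,\dots,k\}$ that joins $a$ and $b$ when $j_a=g(j_b)$ for some $g\in G$. A \emph{free component} of $\bj$ is a connected component $C$ of this graph such that $j_a\notin K$ for all $a\in C$.

\begin{lemma}\label{fibres}
Let $(G,K)$ be a frame for $X\subseteq D\times Y^k$.
\begin{enumerate}
\item All but finitely many $\bj\in J^k$ have a free component.
\item If $C$ is a free component of $\bj$, then the sets $Z_{j_a}$ with $a\in C$ are all equal to the same $Z\in\Z$, and
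\begin{equation}\label{decomposition}
X_\bj=\coprod_p D_p\times\Conf_p(Z),
\end{equation}
where $p$ ranges over the partitions of $C$ and the sets $D_p\subseteq D\times\prod_{a\notin C}Z_{j_a}$ are definable in $\M$.
\item Let $\Gamma\subseteq(D\times Y^k)\times(D'\times Y^{k'})$ be a definable relation that relates each point of $D\times Y^k$ to finitely many points. Then, for each $\bj\in J^k$, there are only finitely many $\bj'\in J^{k'}$ with $\Gamma_{\bj\bj'}\neq\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $\bj$ has no free component, then each $j_a$ is obtained from an element of $K$ by applying at most $k$ members of $G$. This leaves finitely many possibilities.

(2) The first claim holds because shifts preserve $Z_j$. On the fibre, a condition $y_a=g(y_b)$ is either false or equivalent to $z_a=z_b$, and the latter happens only when $a$ and $b$ are in the same component. A condition of type (B) involving some $a\in C$ is false. Thus membership in $X_\bj$ depends on $(z_a)_{a\in C}$ only through its pattern of equalities.

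(3) Choose a frame $(G',K')$ for $\Gamma$ and suppose that $\Gamma_{\bj\bj'}\ne\emptyset$. If some free component of $(\bj,\bj')$ consisted only of coordinates of $\bj'$, then by (2) some point would be related to infinitely many points, since $\Conf_p(Z)$ is infinite. Hence each entry of $\bj'$ is obtained from an element of $K'$, or from an entry of $\bj$, by applying at most $k'$ members of $G'$.
\end{proof}

\begin{Prop}\label{surjective}
In $K_0(\M_\Z)$ one has $[Y_L]=0$ for every $L\subseteq J$, and in particular $[Z]=0$ for every $Z\in\Z$. The canonical homomorphism $K_0(\M)\to K_0(\M_\Z)$ is surjective.
\end{Prop}
\begin{proof}
Let $L'=\{(Z,2n)\mid(Z,n)\in L\}$. One shift maps $L$ onto $L'$. Another maps $J$ onto $J\setminus L'$, because this set meets each $\{Z\}\times\mathbb N$ in an infinite set. Therefore $[Y]=[Y_{L'}]+[Y\setminus Y_{L'}]=[Y_L]+[Y]$, and $[Y_L]=0$.

By Lemma \ref{QE} and inclusion--exclusion, $K_0(\M_\Z)$ is generated as a group by the classes of the sets $X\subseteq D\times Y^k$ defined by conjunctions of unnegated basic conditions. We show by induction on $k$ that these classes come from $K_0(\M)$. If a condition of type (B) involves some $y_a$, or if a condition links two variables, then (S1) or (S2) gives a definable bijection with a set of the same form having $k-1$ coordinates in $Y$. Otherwise $X=B\times Y_{L_1}\times\dots\times Y_{L_k}$, with $B$ definable in $\M$. Its class is $[B]$ if $k=0$, and $0$ if $k>0$.
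\end{proof}

\begin{theorem}\label{universal}
Every Euler characteristic $\chi$ on $\M$ that vanishes on $\Z$ extends uniquely to $\M_\Z$:
$$
\xymatrix{K_0(\M)\ar[rr]\ar[rd]_{\chi}&&K_0(\M_\Z)\ar@{.>}[ld]^{\exists!\,\overline\chi}\\ &R.&}
$$
Consequently $K_0(\M_\Z)\cong K_0(\M)/([Z]\mid Z\in\Z)$.
\end{theorem}
\begin{proof}
Uniqueness follows from Proposition \ref{surjective}. Let $X\subseteq D\times Y^k$ be definable. If $\bj$ has a free component, then $\chi(X_\bj)=0$ by \eqref{decomposition} and \eqref{falling}. By Lemma \ref{fibres}(1), the sum
$$\overline\chi(X)=\sum_{\bj\in J^k}\chi(X_\bj)$$
thus has finitely many non-zero terms. In other words, $\overline\chi$ agrees with $\chi$ on the complemented subobject $X\cap(D\times Y_W^k)$, for any large enough finite $W\subseteq J$, and it is zero on the complement.

The function $\overline\chi$ is additive on disjoint unions. It is multiplicative because $(X\times X')_{\bj\bj'}\cong X_\bj\times X'_{\bj'}$, and it agrees with $\chi$ when $k=0$. It remains to check its invariance.

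Let $\Gamma$ be the graph of a definable bijection $X\to X'$. For fixed $\bj$, the fibre $X_\bj$ is the disjoint union of the projections of the sets $\Gamma_{\bj\bj'}$. These projections are injective and definable in $\M$, and by Lemma \ref{fibres}(3) only finitely many of the $\Gamma_{\bj\bj'}$ are non-empty. Hence $\chi(X_\bj)=\sum_{\bj'}\chi(\Gamma_{\bj\bj'})$. Summing over $\bj$ gives $\overline\chi(X)=\overline\chi(\Gamma)$, and symmetrically $\overline\chi(X')=\overline\chi(\Gamma)$.

For the last assertion, take for $\chi$ the projection onto $K_0(\M)/([Z]\mid Z\in\Z)$. Then $\overline\chi$ is a left inverse of the surjection from this ring to $K_0(\M_\Z)$ provided by Proposition \ref{surjective}.
\end{proof}

\begin{theorem}\label{all-rings}
For every ring $R$ there is a one-sorted structure $M$ with $K_0(M)\cong R$.
\end{theorem}
\begin{proof}
Take $\M=\mathcal S_R$, with the surjective Euler characteristic $\chi$ of Lemma \ref{pure}. Let $\Z$ consist of all infinite definable sets on which $\chi$ vanishes. By Lemma \ref{kernel}, applied to $V=S_{-1}$, and by Theorem \ref{universal},
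$$K_0(\M_\Z)\cong K_0(\M)/\ker\chi\cong R.$$
Each sort $S_r$ embeds definably in $S_r\times(S_{-1}+1)$, which belongs to $\Z$, and hence in $Y$. So every definable set of $\M_\Z$ is isomorphic to a subset of a power of $Y$. Let $M$ have universe $Y$ and one relation for each such subset. Then $\Def(M)$ is equivalent to $\Def(\M_\Z)$.
\end{proof}

\begin{remark}
If $R$ is countable, then $M$ can be chosen countable, in a countable language. Indeed $J$ is then countable, and we do not need all the shifts. It suffices to have a set of shifts that contains the identities of $J$ and of its singletons, is closed under composition and inverse, and contains with each shift the identity of its set $L$ of fixed points, together with the two shifts chosen for $L$ in Proposition \ref{surjective}. There is a countable such set.
\end{remark}

\section{The case of pretoposes}

In this section we describe the operations carried by the Grothendieck ring of a pretopos, and we show that Theorem \ref{universal} has a counterpart for imaginaries that takes them into account.

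Let $\Inj$ be the category of sets and injections. For $\bk=(k_1,\dots,k_n)$ and $X=(X_1,\dots,X_n)$, write
$$\mathfrak S_\bk=\prod\mathfrak S_{k_i},\qquad X^\bk=\prod X_i^{k_i},\qquad \Conf_\bk(X)=\prod\Conf_{k_i}(X_i).$$
Following Joyal \cite{Jo}, but keeping only finite sums, we call a functor $\Inj^n\to\Inj$ \emph{analytic} if it is a finite sum of functors $X^\bk/H$, with $H\leq\mathfrak S_\bk$. Sums, products and substitutions of analytic functors are analytic, as one sees by distributing products over sums and over quotients. The same expansion gives, for an analytic $\Phi$ that may have further variables,
\begin{equation}\label{difference}
\Phi(X+X')\cong\Phi(X)+\Phi'(X,X'),
\end{equation}
where $\Phi'$ is analytic and is either empty or of smaller degree in $X$ than $\Phi$.

\begin{definition}\label{species}
A \emph{species ring} is a ring $R$ with a map $\Phi_R\colon R^n\to R$ for each isomorphism class of analytic functors $\Phi$ in $n\geq0$ variables, such that:
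\begin{enumerate}
\item the functors $X_i$, $\emptyset$, $1$, $X_1+X_2$ and $X_1\times X_2$ act as the projections, $0$, $1$, the sum and the product;
\item $(\Phi\circ(\Psi_1,\dots,\Psi_n))_R=\Phi_R\circ((\Psi_1)_R,\dots,(\Psi_n)_R)$.
\end{enumerate}
\end{definition}

This is a version in several variables of the power operations on Burnside rings studied under the name of $\beta$-operations \cite{Ry}. By \eqref{difference} and induction on the degree, each $\Phi_R$ is a polynomial map.

We shall need a larger class of functors, a bounded form of those in \cite{CN}. Call $\Phi\colon\Inj^n\to\Inj$ \emph{combinatorial} if it takes finite sets to finite sets and if each $a\in\Phi(X)$ lies in $\Phi(U)$ for a least $U\subseteq X$, its \emph{support}, whose size is bounded by a constant depending only on $\Phi$. Combinatorial functors are closed under finite sums, finite products, substitution, and quotients by finite groups of natural automorphisms. Sorting the elements by their supports gives
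$$\Phi(X)\cong\coprod_\bk\big(\Phi[\bk]\times\Conf_\bk(X)\big)/\mathfrak S_\bk,$$
where $\Phi[\bk]$ is the $\mathfrak S_\bk$-set of the elements of $\Phi(\bk)$ with full support.

So the additive monoid of isomorphism classes of combinatorial functors in $n$ variables is free on the $\Conf_\bk/H$, with $H\leq\mathfrak S_\bk$ taken up to conjugacy. Let $\Lambda_n$ be its group completion. Since $X^\bk/H$ is the sum of $\Conf_\bk/H$ and of terms with smaller supports, the $X^\bk/H$ also form a basis of $\Lambda_n$.

\begin{lemma}\label{extend}
In a species ring $R$, the assignment $\Phi\mapsto\Phi_R$ extends additively to all combinatorial functors, and condition (2) remains valid.
\end{lemma}
\begin{proof}
The basis just described defines $\psi_R$ for all $\psi\in\Lambda_m$. Both sides of (2) are additive in $\Phi$, so we may assume that $\Phi$ is analytic. By \eqref{difference}, substitution into $\Phi$ is a polynomial map from $n$-tuples of combinatorial functors to $\Lambda_m$. It therefore extends to a polynomial map $\psi\mapsto\Phi\circ\psi$ on $(\Lambda_m)^n$. For $r\in R^m$, the maps
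$$\psi\mapsto(\Phi\circ\psi)_R(r)\qquad\text{and}\qquad\psi\mapsto\Phi_R(\psi_R(r))$$
are polynomial. They agree on the monoid of analytic tuples, whose group completion is $(\Lambda_m)^n$. Hence they are equal.
\end{proof}

\begin{Prop}\label{necessary}
For a pretopos $\mathbb C$, the ring $K_0(\mathbb C)$ has a unique structure of species ring such that $\Phi_{K_0(\mathbb C)}([A_1],\dots,[A_n])=[\Phi(A_1,\dots,A_n)]$.
\end{Prop}
\begin{proof}
An action of a finite group in $\mathbb C$ has a quotient, since the union of the graphs of the group elements is an equivalence relation. These quotients and finite sums are stable under pullback, so products distribute over them. Thus analytic functors, being uniquely sums of the $X^\bk/H$, can be evaluated in $\mathbb C$, and the expansions giving substitution and \eqref{difference} hold in $\mathbb C$.

It follows that $A\mapsto[\Phi(A)]$ is a polynomial map on $n$-tuples of isomorphism classes. It extends uniquely to a polynomial map on $K_0(\mathbb C)^n$. The conditions of Definition \ref{species} are equalities between polynomial maps that hold on the classes of objects, so they hold everywhere.
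\end{proof}

For the converse we shall apply the construction of Section 2 repeatedly, preserving the following property.

\begin{definition}
Let $\M$ eliminate imaginaries. An Euler characteristic $\chi$ on $\M$ is \emph{admissible} if
$$\chi\big((D\times Z^m)/H\big)=0$$
whenever $\chi(Z)=0$, $m\ge1$, and $H$ is a finite group acting definably on $D$ and permuting the $m$ coordinates.
\end{definition}

Under the same hypotheses one then has
\begin{equation}\label{conf-zero}
\chi\big((D\times\Conf_m(Z))/H\big)=0.
\end{equation}
This follows by induction on $m$. Indeed $(D\times Z^m)/H$ is the sum of the sets $(D\times\Conf_p(Z))/H_p$, where $p$ ranges over representatives of the orbits of partitions and $H_p$ is the stabiliser of $p$.

\begin{lemma}\label{start}
Let $R$ be a species ring. There is an admissible Euler characteristic $\chi$ on $\mathcal S_R^\eq$ such that $\chi(\Phi(S_{r_1},\dots,S_{r_n}))=\Phi_R(r_1,\dots,r_n)$ for every analytic $\Phi$. In particular $\chi(S_r)=r$.
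\end{lemma}
\begin{proof}
Let $A$ be defined using distinct sorts $S_{r_1},\dots,S_{r_n}$ and parameters from finite sets $P_i\subseteq S_{r_i}$. Put $T_i=S_{r_i}\setminus P_i$ and $\rho_i=r_i-|P_i|$. The group $\Pi=\prod\mathrm{Sym}(T_i)$ acts on $A$ with finitely many orbits.

Each $a\in A$ is fixed by the pointwise stabiliser of some finite $U\subseteq T$. There is a least such $U$, because the pointwise stabilisers of two finite sets generate that of their intersection. The orbit of $a$ is then of the form $\Conf_\bk(T)/H$. Hence $A\cong\Phi_A(T)$ as a $\Pi$-set, for a combinatorial functor $\Phi_A$. This functor is unique up to isomorphism, since $\Phi_A[\bk]$ is the set of the elements of $A$ for which $U$ is a given set of size $\bk$. Using Lemma \ref{extend}, put
$$\chi(A)=(\Phi_A)_R(\rho).$$
Adding a sort adds a dummy variable to $\Phi_A$. Adding a point to $P_i$ substitutes $X_i+1$ for $X_i$ and lowers $\rho_i$ by $1$. So $\chi(A)$ is independent of the choices. Maps definable over the $P_i$ are $\Pi$-equivariant. The uniqueness of $\Phi_A$ therefore shows that $\chi$ is invariant, additive and multiplicative, and that it satisfies the stated formula.

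Now let $Z$, $D$ and the action of $H$ be definable over the $P_i$, with $\chi(Z)=0$. The action commutes with $\Pi$, so $H$ acts on each $\Phi_D[\bk]$, and thus on $\Phi_D$. The functor
$$\Psi(X,X')=(\Phi_D(X)\times X'^{\,m})/H$$
is combinatorial in $n+1$ variables, and $(D\times Z^m)/H\cong\Psi(T,\Phi_Z(T))$. The value of $\chi$ on this set is $\Psi_R(\rho,\chi(Z))=\Psi_R(\rho,0)$. It is zero, because $\Psi(X,\emptyset)=\emptyset$.
\end{proof}

From now on $\M$ eliminates imaginaries, and $\Z$ is as in Section 2. A \emph{presentation} $(X,H)$ consists of a definable set $X\subseteq D\times Y^k$ of $\M_\Z$ and a finite group $H$ that acts definably on $D$, permutes the $k$ coordinates, and leaves $X$ invariant.

\begin{lemma}\label{presentation}
Every definable set of $(\M_\Z)^\eq$ is isomorphic to $X/H$ for some presentation $(X,H)$.
\end{lemma}
\begin{proof}
Call a set \emph{tame} if it is isomorphic to $X/E$, with $X$ and $E$ definable in $\M_\Z$, where the classes of $E$ have at most $n$ elements for some $n$. Such a set is isomorphic to $\widetilde X/\mathfrak S_{n!}$, where $\widetilde X\subseteq X^{n!}$ consists of the tuples that list one class, repeating all its members equally often. Definable subsets and finite sums of tame sets are tame. It suffices to prove that every quotient $X/E$ with $X\subseteq D\times Y^k$ is tame, and we do so by induction on $k$. For $k=0$, the quotient exists in $\Def(\M)$ by Lemma \ref{QE}.

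Let $k\geq1$, and let $(G,K)$ be a frame for both $X$ and $E$. The \emph{kind} of an index $j\notin K$, or of an element with that index, is the set $\{g\in G\mid g(j)=j\}$. Choose a finite $K'\subseteq J\setminus K$ containing an index of each kind that occurs.

Let $X_0$ consist of the points of $X$ for which some $y_a$ lies in $Y_{K\cup K'}$, or for which $y_a=g(y_b)$ with $a\ne b$ and $g\in G$. It is a finite union of sets isomorphic to subsets of sets $D'\times Y^{k-1}$. By induction its image in $X/E$ is tame. Let $X_1$ consist of the points of $X$ that are not equivalent to any point of $X_0$. It remains to treat $X_1/E$.

We claim that if $(d,y)$ and $(d',y')$ in $X_1$ are equivalent, then each $y'_a$ has the form $g(y_b)$ with $g\in G$. If not, no member of $G$ links $y'_a$ to another coordinate of $(y,y')$. Replace $y'_a$ by an element of $Y_{K'}$ of the same kind that is again linked to no other coordinate; this is possible because the sets $Z_j$ are infinite. None of the basic conditions defining $E$ changes its truth value. So $(d,y)$ is equivalent to a point of $X_0$, a contradiction. Consequently, at most $(k|G|)^k$ tuples $y$ occur in any one class of $X_1$.

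For a tuple $y$ occurring in $X_1$, consider the relation $(d,y)\,E\,(d',y)$ between $d$ and $d'$. The coordinates of $y$ lie outside $Y_K$ and are not linked by $G$, so this relation depends only on the list $t$ of their kinds. It is an equivalence relation $E_t$ on a subset $D_t\subseteq D$, both definable in $\M$. As $\M$ eliminates imaginaries, we can form the image $X'$ of $X_1$ in $(\coprod_tD_t/E_t)\times Y^k$. The projection $X_1\to X_1/E$ factors through a surjection $X'\to X_1/E$ that is injective on the points with a given $y$. Its fibres have at most $(k|G|)^k$ elements, so $X_1/E$ is tame.
\end{proof}

\begin{Prop}\label{step}
Every admissible Euler characteristic $\chi$ on $\M$ that vanishes on $\Z$ extends to an admissible Euler characteristic $\overline\chi$ on $(\M_\Z)^\eq$.
\end{Prop}
\begin{proof}
Let $(X,H)$ be a presentation, with a frame for $X$, and let $H_\bj$ be the stabiliser of $\bj\in J^k$. Suppose that $\bj$ has a free component $C$. An element of $H_\bj$ only permutes coordinates with equal indices, so it preserves $C$. It therefore permutes the summands in \eqref{decomposition}, and $X_\bj/H_\bj$ is a sum of sets $(D_p\times\Conf_p(Z))/H_{\bj,p}$, where $H_{\bj,p}$ is the stabiliser of $p$ in $H_\bj$. By \eqref{conf-zero}, $\chi(X_\bj/H_\bj)=0$. In view of Lemma \ref{fibres}(1), we can define
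$$\overline\chi(X,H)=\sum_{\bj}\chi(X_\bj/H_\bj),$$
where $\bj$ ranges over representatives of the $H$-orbits in $J^k$. Writing $X_W=X\cap(D\times Y_W^k)$, which is a finite sum of fibres when $W$ is finite, we have
\begin{equation}\label{window}
\overline\chi(X,H)=\chi(X_W/H)\quad\text{for every large enough finite }W\subseteq J.
\end{equation}

Let $f\colon X/H\to X'/H'$ be a definable bijection, and put
$$\Gamma=\{(x,x')\mid f(Hx)=H'x'\}.$$
Then $(\Gamma,H\times H')$ is a presentation, and the projection $\Gamma/(H\times H')\to X/H$ is bijective. Lemma \ref{fibres}(3) applies to $\Gamma$. So, for each $\bj$, the projection gives a bijection, definable in $\M$,
$$\coprod_{\bj'}\Gamma_{\bj\bj'}/(H_\bj\times H'_{\bj'})\cong X_\bj/H_\bj,$$
where $\bj'$ ranges over representatives of the $H'$-orbits and only finitely many summands are non-empty. Hence $\overline\chi(X,H)=\overline\chi(\Gamma,H\times H')$, and symmetrically this equals $\overline\chi(X',H')$. By Lemma \ref{presentation}, $\overline\chi$ is a well-defined invariant of the definable sets of $(\M_\Z)^\eq$. Formula \eqref{window} shows that it is additive and multiplicative, and that it extends $\chi$.

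To prove admissibility, let $Q=X/H'$ satisfy $\overline\chi(Q)=0$, and let $H$ act definably on $A=U/H''$ and permute $m\geq1$ coordinates. Here $(X,H')$ and $(U,H'')$ are presentations. Writing $\bar u\in A$ for the orbit of $u\in U$, put
$$\widetilde U=\{(u_h)_{h\in H}\in U^H\mid \bar u_h=h^{-1}\bar u_1\text{ for all }h\in H\}.$$
The map $u\mapsto\bar u_1$ identifies $\widetilde U/(H'')^H$ with $A$, and the action of $H$ on $A$ is induced by the permutations $(gu)_h=u_{g^{-1}h}$. Therefore $(A\times Q^m)/H$ is presented by $\widetilde U\times X^m$, with the group $((H'')^H\times(H')^m)\rtimes H$. By \eqref{window}, for large $W$,
$$\overline\chi\big((A\times Q^m)/H\big)=\chi\big((A_W\times Q_W^m)/H\big),$$
where $A_W=\widetilde U_W/(H'')^H$ and $Q_W=X_W/H'$ are definable in $\M$. For large $W$ we also have $\chi(Q_W)=\overline\chi(Q)=0$. The right-hand side thus vanishes, because $\chi$ is admissible.
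\end{proof}

\begin{theorem}\label{pretopos}
For a ring $R$ the following conditions are equivalent:
\begin{enumerate}
\item $R\cong K_0(\mathbb C)$ for a pretopos $\mathbb C$;
\item $R\cong K_0(\M)$ for a structure $\M$ that eliminates imaginaries;
\item $R$ admits a structure of species ring.
\end{enumerate}
Moreover, for any structure of species ring on $R$, the isomorphism in (2) can be chosen to preserve the operations.
\end{theorem}
\begin{proof}
The implication $(2)\Rightarrow(1)$ is clear, and $(1)\Rightarrow(3)$ is Proposition \ref{necessary}.

Let $R$ be a species ring. Start from $\M_0=\mathcal S_R^\eq$ and the admissible Euler characteristic $\chi_0$ of Lemma \ref{start}. Given $\M_n$ and $\chi_n$, let $\Z_n$ consist of the infinite definable sets of $\M_n$ on which $\chi_n$ vanishes; it contains $S_{-1}+1$. Put $\M_{n+1}=((\M_n)_{\Z_n})^\eq$, and let $\chi_{n+1}$ be the admissible extension given by Proposition \ref{step}.

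Let $\M$ be the union of the $\M_n$. Every definable set, map or equivalence relation of $\M$ is definable in some $\M_n$. So $\M$ eliminates imaginaries, $K_0(\M)$ is the colimit of the rings $K_0(\M_n)$, and the $\chi_n$ induce a homomorphism $\chi\colon K_0(\M)\to R$. It is surjective since $\chi(S_r)=r$. By Lemma \ref{kernel}, $\ker\chi_n$ is generated by the classes of the members of $\Z_n$, and these vanish in $K_0(\M_{n+1})$ by Proposition \ref{surjective}. Hence $\chi$ is injective.

Finally, every element of $K_0(\M)$ is of the form $[S_r]$. The formula of Lemma \ref{start} then says that $\chi$ preserves the operations.
\end{proof}

\begin{corollary}\label{examples}
\leavevmode
\begin{enumerate}
\item Every special $\lambda$-ring, in particular every $\mathbb Q$-algebra, is the Grothendieck ring of a pretopos.
\item In the Grothendieck ring of a pretopos, every element of finite additive order is nilpotent. In particular, a non-zero ring of positive characteristic is the Grothendieck ring of a first-order structure, but not of a pretopos.
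\end{enumerate}
\end{corollary}
\begin{proof}
(1) Sending $X^\bk/H$ to the coinvariants $(V^{\otimes\bk})_H$ turns analytic functors into polynomial functors of rational vector spaces, compatibly with sums, products and substitution. The Grothendieck ring of polynomial functors in $n$ variables is the free special $\lambda$-ring on $n$ generators, with substitution corresponding to plethysm \cite[Chapter I, Appendix A]{Mac}. So every special $\lambda$-ring is a species ring. A $\mathbb Q$-algebra is a special $\lambda$-ring for $\lambda^n(x)=\binom xn$.

(2) We use the classical argument for $\lambda$-rings, usually attributed to Segal. In a species ring $R$, the series
$$\sigma_t(x)=\sum_{n\geq0}(X^n/\mathfrak S_n)_R(x)\,t^n=1+xt+\cdots$$
satisfies $\sigma_t(0)=1$ and $\sigma_t(x+y)=\sigma_t(x)\sigma_t(y)$. If $Nx=0$ with $N>0$, then $\sigma_t(x)^N=1$. For any field $F$ the group $1+tF[[t]]$ is torsion-free, so every homomorphism $R\to F$ sends $x$ to $0$. Thus $x$ is nilpotent. For the last assertion, take $x=1$ and use Theorem \ref{all-rings}.
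\end{proof}

\end{document}
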